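# Entropy balance and the optimal cost of conditional correlations in steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady states of finite-range Markov jump processes on a $d$-dimensional lattice in which one variable per site is randomized at rate $\varepsilon$. Let $I(r)$ be the mean conditional mutual information between this variable and the exterior of a box of radius $r$. From an identity equating the information erased inside a region with the information entering through its boundary, we prove that $I(r)\le C/(\varepsilon r)$ and that the entropy production per site is at least of order $\varepsilon I(r)+(\varepsilon rI(r))^2$. No mixing, detailed balance or Gibbs property is assumed. A driven exclusion process attains both bounds up to constants. This determines, for noisy jump processes, the cost of a long Markov length, a question raised by Gopalakrishnan and answered by him for Gaussian processes. The first bound also holds for Lindblad dynamics.

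*MSC:* 60K35, 82C22, 94A17, 81S22.
*Keywords:* steady states, conditional mutual information, Markov length, entropy production.

## 1. Introduction

Consider the stationary master equation
$$\sum_{z\in\mathbb G}(\mathcal L_z\mu)_\Lambda=0\qquad\text{for every finite }\Lambda\subset\mathbb G. \tag{1.1}$$
Here $\mathbb G$ is $\mathbb Z^d$ or the torus $(\mathbb Z/n\mathbb Z)^d$, $S$ is a finite set, $\mu$ is a probability measure on $S^{\mathbb G}$, and a subscript $\Lambda$ denotes a marginal. Write $B_r(z)=z+[-r,r]^d$ and fix an integer $R\ge1$. The operator $\mathcal L_z$ is the forward generator of jumps $\sigma\to\sigma'$ that change only the box $W_z=B_R(z)$, with rates $c_z(\sigma,\sigma')$ depending only on that box. A solution of (1.1) is called a *steady state*.

Let $S=S_0\times S_1$, where $S_0$ may be a single point, and let $s_z$ be the $S_1$-component at $z$. Let $\mathcal N_z$ be the generator that resamples $s_z$ uniformly at rate one. Our standing hypothesis is the following.

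**(A)** There are $A,\varepsilon>0$ such that, for every $z$, we have $\sum_{\sigma'}c_z(\sigma,\sigma')\le A$ and $\mathcal L_z-\varepsilon\mathcal N_z$ has nonnegative rates. If $\mathbb G=\mathbb Z^d$, the rates and $\mu$ are invariant under $n\mathbb Z^d$ for some $n\ge1$.

Thus (A) covers arbitrary site-dependent rates on a torus, and all translation invariant steady states of translation invariant spin systems with positive rates. We write $\langle\cdot\rangle$ for the average over $\{1,\dots,n\}^d$. No constant below depends on $n$.

**Definition 1.1.** Let $\Lambda\ominus x$ denote all variables in $\Lambda$ except $s_x$, and let $H$ be the Shannon entropy. The *conditional mutual information at distance $r$* is
$$I(r)=\langle I_x(r)\rangle,\qquad I_x(r)=H\big(s_x\mid B_r(x)\ominus x\big)-H\big(s_x\mid \mathbb G\ominus x\big).$$
On $\mathbb Z^d$ the last entropy is the decreasing limit over finite sets.

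The quantity $I_x(r)$ measures what the exterior of the box reveals about $s_x$ once the rest of the box is known. It vanishes for large $r$ if $\mu$ is a finite-range Gibbs measure. When $I(r)$ behaves like $\iota e^{-r/\xi}$, one calls $\xi$ the *Markov length* [10] and $\iota$ the amplitude.

**Definition 1.2.** For finite $\Lambda\supset W_z$ and $\sigma,\sigma'\in S^\Lambda$, put $a=\mu_\Lambda(\sigma)c_z(\sigma,\sigma')$ and $a'=\mu_\Lambda(\sigma')c_z(\sigma',\sigma)$. Set
$$\Sigma_z(\Lambda)=\sum_{\sigma,\sigma'}a\log\frac a{a'}=\sum_{a>a'}(a-a')\log\frac a{a'}\in[0,\infty],\qquad \Sigma_z=\sup_\Lambda\Sigma_z(\Lambda).$$
The *entropy production per site* is $\Sigma=\langle\Sigma_z\rangle$.

This is the usual entropy production [11] when each transition belongs to a single $z$. One can always arrange this by assigning each transition to one of the sites it changes, which enlarges $R$ and $A$ by constant factors.

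Our aim is to find how large $I(r)$ can be, and how much entropy must be produced to keep it large. The first result gives universal bounds.

**Theorem A.** *Assume (A). Let $r\ge4R$ be an integer, with $2r<n$ in the case of a torus. There is a constant $C$, depending only on $d$, $R$ and $|S|$, such that every steady state satisfies:*

*(a)* $\displaystyle I(r)\le\frac{CA}{\varepsilon r}$;

*(b)* $\displaystyle \Sigma\ge\max\Big\{\varepsilon I(r),\ \frac{(\varepsilon rI(r))^2}{C^2A}\Big\}$.

In particular, a large Markov length $\xi$ of amplitude $\iota$ requires $\xi\lesssim A/(\varepsilon\iota)$ and costs $\Sigma\gtrsim(\varepsilon\iota\xi)^2/A$. Some noise is necessary. Flipping neighboring spins in pairs on a torus preserves the uniform measure on even configurations, for which $I(r)=\log2$ and $\Sigma=0$.

The second result shows that Theorem A is sharp in all three parameters.

**Theorem B.** *Let $d\ge1$, $|S_0|=8$, $|S_1|=2$, $R=1$ and $A=4$. There are absolute constants $c_*,C_*>0$ with the following property. If $0<\varepsilon\le1$, $0<\iota\le c_*$, $r\ge1$ and $\varepsilon\iota r\le c_*$, then some process satisfying (A), on a torus with $n>2r$, has a steady state with*
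$$I(r)\ge\iota,\qquad \Sigma\le C_*\big(\varepsilon\iota+(\varepsilon\iota r)^2\big).$$

In this class of processes, therefore, for $r\ge4$ and $\iota\le c_*$,
$$\inf\{\Sigma: I(r)\ge\iota\}\ \asymp\ \varepsilon\iota+(\varepsilon\iota r)^2\qquad\text{if }\varepsilon\iota r\le c_*, \tag{1.2}$$
while no amount of entropy production suffices if $\varepsilon\iota r>4C$.

For the third result, place $\mathbb C^S$ at each site and let $\mathcal L_z$ be a Lindblad generator acting on $W_z$:
$$\mathcal L_z\rho=-i[E_z,\rho]+\sum_k\Big(V_{z,k}\rho V_{z,k}^*-\tfrac12\{V_{z,k}^*V_{z,k},\rho\}\Big),$$
$$E_z=E_z^*,\qquad\|E_z\|+\Big\|\sum_kV_{z,k}^*V_{z,k}\Big\|\le A.$$
Let $\mathcal N_z$ replace the whole site $z$ by the maximally mixed state at rate one. Define steady states by (1.1), and $I(r)$ by Definition 1.1 with von Neumann entropies and with $s_x$ the whole site.

**Theorem C.** *Suppose that every $\mathcal L_z-\varepsilon\mathcal N_z$ is a Lindblad generator, and assume the periodicity in (A). Then Theorem A(a) holds for every quantum steady state.*

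The question of the entropy production needed to maintain a long Markov length by local dynamics was raised by Gopalakrishnan [5]. For Gaussian processes implemented with local heat baths he proved a lower bound of order $\xi^2$ and gave an implementation attaining it. For jump processes he showed that long-range conditional correlations force a violation of detailed balance, and he quantified the violation under a uniform entropy-relaxation assumption on frozen blocks. He left open whether the violation can be achieved, and suggested that shot noise limits the Markov length. Under (A), Theorems A and B give the $\xi^2$ law with no relaxation assumption, locate the largest attainable length, and show that every smaller length is attained at the optimal cost. Local Markov properties of metastable states of quantum dynamics were obtained in [3] under detailed balance, which Theorem C does not require.

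Comparing bulk entropy dissipation with a boundary flux goes back to Holley and Stroock [6], and to Künsch [8] for irreversible dynamics. Those arguments use a Gibbs reference measure. Here none is available, and we instead compare different marginals of the steady state itself. Splitting the rate of change of information between subsystems is the device of Horowitz and Esposito [7]. A related competition between bulk noise and boundary transport appears in [1]. The example in Theorem B follows Bennett's principle [2] that dissipation per step is proportional to speed.

Two matters are not settled here. First, [5] conjectures that *rapidly mixing* jump processes have no long-range conditional correlations at all. Theorem A excludes decay slower than $1/r$ in every dimension, but it does not exclude faster power laws. Our examples conserve particles and do not bear on that conjecture. Second, the examples have a noiseless component $S_0$ and site-dependent rates. We do not know whether the bounds are sharp for translation invariant systems in which every variable is noisy.

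Section 2 establishes the balance identity and the two inequalities that accompany it. Theorems A, B and C are then proved in Sections 3, 4 and 5. Logarithms are natural.

## 2. Ingredients of the entropy method

Assume (A), and let $\mathcal G$ be one of $\mathcal N_z$, $\mathcal L_z-\varepsilon\mathcal N_z$ or $\mathcal L_z$. If $\mu_\Lambda(\sigma)=0$, then $(\mathcal G\mu)_\Lambda(\sigma)\ge0$ for all these generators, so by (1.1) all these numbers vanish. Hence $\sigma$ has probability $O(t^2)$ under $e^{t\mathcal G}\mu$, and
$$\frac d{dt}\Big|_{0+}H\big((e^{t\mathcal G}\mu)_\Lambda\big)=-\sum_{\mu_\Lambda(\sigma)>0}(\mathcal G\mu)_\Lambda(\sigma)\log\mu_\Lambda(\sigma). \tag{2.1}$$
The right side is linear in $\mathcal G$. For $\mathcal G=\mathcal L_z$ we denote it by $h_z(\Lambda)$. It is zero if $W_z\cap\Lambda=\emptyset$, and (1.1) gives
$$\sum_zh_z(\Lambda)=0. \tag{2.2}$$

**Lemma 2.1.** *If $W_z\subset\Lambda\subset\Lambda'$ are finite, then*
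$$h_z(\Lambda')-h_z(\Lambda)\ge\varepsilon\big[H(s_z\mid\Lambda\ominus z)-H(s_z\mid\Lambda'\ominus z)\big]\ge0 .$$

*Proof.* Put $Z=\Lambda'\setminus\Lambda$. The left side is the derivative of $H(Z\mid\Lambda)$ along $\mathcal L_z$. The generator $\mathcal L_z-\varepsilon\mathcal N_z$ acts only on $\Lambda$, so its contribution is nonnegative by data processing.

Next, $e^{t\mathcal N_z}\mu=e^{-t}\mu+(1-e^{-t})\mu'$, where $\mu'$ is $\mu$ with $s_z$ replaced by an independent uniform variable. Conditional entropy is concave in the joint law. The derivative along $\mathcal N_z$ is therefore at least
$$H(Z\mid\Lambda\ominus z)-H(Z\mid\Lambda)=H(s_z\mid\Lambda\ominus z)-H(s_z\mid\Lambda'\ominus z).\qquad\square$$

Thus $h_z(\Lambda)$ increases with $\Lambda\supset W_z$. Define
$$h_z=\sup_{\Lambda\supset W_z}h_z(\Lambda),\qquad \delta_z(\Lambda)=h_z-h_z(\Lambda).$$
The number $\delta_z(\Lambda)$ is the rate at which jumps at $z$ erase information about the exterior of $\Lambda$. By Lemma 2.1,
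$$\delta_z(\Lambda)\ge\delta_z(B_r(z))\ge\varepsilon I_z(r)\qquad\text{if }W_z\subset\Lambda\subset B_r(z). \tag{2.3}$$
Splitting the logarithm in Definition 1.2 gives, for $\Lambda\supset W_z$,
$$\Sigma_z(\Lambda)=h_z(\Lambda)+Q_z,\qquad Q_z=\sum_{\sigma,\sigma'}\mu_{W_z}(\sigma)c_z(\sigma,\sigma')\log\frac{c_z(\sigma,\sigma')}{c_z(\sigma',\sigma)}. \tag{2.4}$$

The next lemma limits how fast one local generator can create information, however large the conditioning set is. Its Cauchy–Schwarz step is the one used for speed limits in [12]. Set
$$\kappa=1+(2R+1)^d\log|S|,\qquad j_z=\kappa\sqrt{A\min\{A,\Sigma_z\}} .$$

**Lemma 2.2.** *If $X\subset W_z$ and $Y$ is a finite set disjoint from $X$, then $h_z(X\cup Y)-h_z(Y)\ge-j_z$.*

*Proof.* Work on $\Lambda=Y\cup W_z$, with $a,a'$ as in Definition 1.2. Put $K(\sigma)=-\log\mu(\sigma_X\mid\sigma_Y)\ge0$. By (2.1) and Cauchy–Schwarz,
$$h_z(X\cup Y)-h_z(Y)=\sum_{\sigma,\sigma'}(a'-a)K(\sigma)\ge-\Big(\sum_{\sigma,\sigma'}aK(\sigma)^2\Big)^{1/2}\Big(\sum_{a>a'}\frac{(a-a')^2}a\Big)^{1/2}.$$
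We have $\mathbb Ee^K\le|S|^{|X|}$, and $\log^2$ is concave on $[e,\infty)$. Hence $\mathbb EK^2\le\mathbb E\log^2(e^{1+K})\le\kappa^2$, and the first sum is at most $A\kappa^2$. For $a>a'$,
$$\frac{(a-a')^2}a\le\min\Big\{a,\ (a-a')\log\frac a{a'}\Big\},$$
so the second sum is at most $\min\{A,\Sigma_z\}$. $\square$

Apply the lemma with $(X,Y)=(\Lambda\cap W_z,\Lambda\setminus W_z)$, and then with $(X,Y)=(W_z\setminus\Lambda,\Lambda)$. For every finite $\Lambda$ and every $z$ we obtain
$$-j_z\le h_z(\Lambda)\le h_z+j_z. \tag{2.5}$$

Let $\Lambda^\circ=\{z:W_z\subset\Lambda\}$ and $\partial\Lambda=\{z:W_z\cap\Lambda\ne\emptyset\}\setminus\Lambda^\circ$.

**Theorem 2.1 (Balance identity).** *Each $h_z$ is finite and $\langle h_z\rangle=0$. For every finite $\Lambda$, with the average taken over the translates $\Lambda_x=x+\Lambda$,*
$$\Big\langle\sum_{z\in\Lambda_x^\circ}\delta_z(\Lambda_x)\Big\rangle=\Big\langle\sum_{z\in\partial\Lambda_x}\big(h_z(\Lambda_x)-h_z\big)\Big\rangle\le|\partial\Lambda|\,\langle j_z\rangle. \tag{2.6}$$

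*Proof.* On a torus, $h_z=h_z(\mathbb G)$ and the first claim is (2.2).

On $\mathbb Z^d$, fix $m\ge R$ and let $\Gamma$ be a cube of side $N$. By (2.2), Lemma 2.1 and the lower bound in (2.5),
$$0=\sum_zh_z(\Gamma)\ge\sum_{z:\,B_m(z)\subset\Gamma}h_z(B_m(z))-O(N^{d-1}).$$
Divide by $N^d$, let $N\to\infty$, and then let $m\to\infty$. This gives $\langle h_z\rangle\le0$. Since $h_z\ge-\kappa A$, each $h_z$ is finite. The upper bound in (2.5) now gives $0\le\sum_{z\in\Gamma^\circ}h_z+O(N^{d-1})$, so $\langle h_z\rangle=0$.

For any $\Lambda$, equation (2.2) can be rewritten as
$$\sum_{z\in\Lambda^\circ}\delta_z(\Lambda)=\sum_{z\in\partial\Lambda}\big(h_z(\Lambda)-h_z\big)+\sum_{z\in\Lambda^\circ\cup\partial\Lambda}h_z .$$
The last sum has average zero over translates. The inequality in (2.6) follows from (2.5). $\square$

**Remark 2.1.** The left side of (2.6) is a sum of nonnegative terms over a volume, and the right side is of surface order. No lower bound on the conditional probabilities of $\mu$ has been used. Together with (2.4), the theorem also shows that $\Sigma=\langle Q_z\rangle$.

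## 3. Proof of Theorem A

Let $\Lambda$ be a cube with $r$ sites on each side. Then
$$|\Lambda^\circ|=(r-2R)^d,\qquad|\partial\Lambda|\le(r+2R)^d-(r-2R)^d.$$
Since $4R/(r-2R)\le8R/r\le2$, it follows that
$$\frac{|\partial\Lambda|}{|\Lambda^\circ|}\le\frac{8d\,3^{d-1}R}r .$$
Every $z\in\Lambda^\circ$ satisfies $W_z\subset\Lambda\subset B_r(z)$. By (2.3), the left side of (2.6) is therefore at least $|\Lambda^\circ|\,\varepsilon I(r)$. By concavity, $\langle j_z\rangle\le\kappa\sqrt{A\min\{A,\Sigma\}}$. Consequently
$$\varepsilon I(r)\le\frac Cr\sqrt{A\min\{A,\Sigma\}},\qquad C=8d\,3^{d-1}R\kappa .$$
This proves (a) and the second bound in (b).

For the first bound in (b), we may suppose $\Sigma<\infty$. Then (2.3) and (2.4) give
$$\varepsilon I_z(r)\le\delta_z(B_r(z))=\Sigma_z-\Sigma_z(B_r(z))\le\Sigma_z,$$
and we average over $z$. $\square$

## 4. Proof of Theorem B

It suffices to treat $d=1$. In higher dimensions, independent copies on parallel lines have the same $I(r)$ and $\Sigma$.

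Fix $\varphi\in(0,1/2]$ and put $\lambda=\varepsilon\varphi$. Let $m$ be the least multiple of $8$ with $m\ge\max\{8r,128\lambda^{-1/2}\}$, and put $v=\lambda m$. Then
$$v\le8\lambda r+136\sqrt\lambda. \tag{4.1}$$
We assume that the right side is at most $1$.

The process lives on the ring with sites $1,\dots,2m$. Each site has an occupant with a type $\tau\in\{+,-\}$, a flag $f\in\{0,1\}$, and two signs $u,s\in\{\pm1\}$. There are $m$ occupants of type $+$, called particles, and $m$ of type $-$, called holes. The $S_1$-component is $s$. The $S_0$-component is $(\tau,f,b)$, where $b=u$ if $f=0$ and $b=us$ if $f=1$. The moves are as follows.

1. Neighboring occupants of types $(+,-)$ exchange places at rate $1+v$ (a *forward* jump). Those of types $(-,+)$ do so at rate $1$ (a *backward* jump). Each occupant carries its variables with it.
2. On the bond from $2m$ to $1$, called the *source*, an exchange also replaces the two values of $u$. After a forward jump the new values have law $w(u,u')=(1+uu'/2)/4$. After a backward jump they are independent and uniform.
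3. Each flag changes from $0$ to $1$ at rate $\varphi$ and from $1$ to $0$ at rate $1-\varphi$, with $u$ and $s$ fixed.
4. At rate $\varepsilon/2$, the sign $s$ is reversed, together with $u$ if $f=1$.

Move 4 reverses $s$ and fixes $(\tau,f,b)$, so it is $\varepsilon\mathcal N_z$. Thus (A) holds with $R=1$ and $A=4$, and each transition belongs to a single $z$.

The chain is irreducible. Let $\mu$ be its steady state, and run the chain in stationarity for all real times. The types form an asymmetric exclusion process, whose stationary law is uniform. The flags of the occupants are independent two-state chains, independent of the types. No rate depends on the signs $s$, and each move permutes or reverses them. Hence under $\mu$ these signs are independent, uniform, and independent of $(\tau,f,u)$.

The *pair of rank $k$* consists of the $k$th particle to the right of the source and the $k$th hole to its left. Jumps away from the source preserve ranks. A forward jump at the source turns pair $m$ into pair $1$ and raises all other ranks by one. A backward jump does the opposite. In particular, partners never change.

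Call a pair *written* if its last crossing of the source was forward, and *blank* otherwise. Given the history of the types and flags, the $m$ vectors $(u,u')$ of the pairs are independent and have uniform marginals. The conditional mean of $uu'$ is
$$\tfrac12e^{-\varepsilon t}\ \text{ for a written pair},\qquad0\ \text{ for a blank pair}, \tag{4.2}$$
where $t$ is the sum of the times that the two partners have spent with $f=1$ since their last crossing.

Let $X$ be the sum of the particle positions. It takes values in $[X_0,X_0+m^2]$, where $X_0=m(m+1)/2$. Let $N$ be the number of bonds of type $(+,-)$, which equals the number of type $(-,+)$. Counting blocks of particles gives
$$\mathbb P(N=j)=\binom mj\binom{m-1}{j-1}\Big/\binom{2m-1}m .$$
Thus $N$ is hypergeometric, with $N\le m$, $\mathbb EN\ge m/2$ and $\operatorname{Var}N\le m$.

**Lemma 4.1.** *There is an absolute constant $c_0>0$ such that $I(r)\ge c_0\varphi$.*

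*Proof.* Let $Y(t)$ be the net number of forward jumps over all bonds, and $J(t)$ the net number across the source, with $Y(0)=J(0)=0$. The quantity $Y-2mJ-X$ is constant in time, so
$$\Big|J(t)-\frac{Y(t)}{2m}\Big|\le\frac m2. \tag{4.3}$$

The time reversal of the type process is the exclusion process with the two rates interchanged. Hence, for $t\ge0$,
$$Y(-t)=M_t-v\int_0^tN(-t')\,dt',$$
where $M$ is a martingale with $\mathbb EM_t^2\le3mt$. Take $T=8m/v=8/\lambda$. The inequalities of Doob and Chebyshev give
$$\mathbb P\Big(\sup_{t\le T}M_t>\frac{m^2}2\Big)\le\frac{96}{\lambda m^3}\le\frac18,\qquad\mathbb P\Big(\frac1T\int_0^TN(-t)\,dt<\frac m4\Big)\le\frac{16}m\le\frac18 .$$
Let $G$ be the event that neither exception occurs. It depends only on the types, and $\mathbb P(G)\ge3/4$. On $G$, (4.3) gives
$$J(-t)\le3m/4\quad(0\le t\le T),\qquad J(-T)\le-m/4.$$
A pair with present rank $k$ had rank $k+J(-t)$ at time $-t$, for as long as this number stays in $[1,m]$. Therefore, on $G$, every pair of rank at most $m/4$ is written and made its last crossing during $[-T,0]$.

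Fix a site $x$ with $m/8<x\le m/4$, and let $E_x=\{\tau_x=+,\ f_x=1\}$. On $E_x$ the particle at $x$ has rank at most $m/4$. Let $y$ be the position of its partner, which is determined by the types. Going left from $x$, the distance to $y$ is at least $x$. Going right, one passes $m-x$ holes before reaching $y$. Hence $y\notin B_r(x)$.

Given the type history and $f_x=1$, the expected time that the two partners spend with $f=1$ during $[-T,0]$ is at most $2\varphi T+1$. Also $\mathbb P(G,\tau_x=+)\ge1/4$ and $\varepsilon(2\varphi T+1)\le17$. By (4.2) and Jensen's inequality,
$$\mathbb E[u_xu_y\mathbf 1_{E_x}]\ge\tfrac18e^{-17}\varphi. \tag{4.4}$$

Conditioning on all types and flags can only lower $H(s_x\mid B_r(x)\ominus x)$. After this conditioning, $s_x$ is uniform on $E_x$. Indeed, $s_x=b_xu_x$; the variable $u_x$ is uniform and independent of the other values of $u$ in the box; and $b_x$ and the other signs $s$ are independent of all values of $u$.

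Let $\theta=\mathbb E[s_x\mid\mathbb G\ominus x]$. A sign with mean $\theta$ has entropy at most $\log2-\theta^2/2$. Thus $I_x(r)\ge\frac12\mathbb E[\theta^2\mathbf 1_{E_x}]$. Since $\mathbb E[\theta b_xu_y\mathbf 1_{E_x}]=\mathbb E[u_xu_y\mathbf 1_{E_x}]$ and $\mathbb P(E_x)\le\varphi$, Cauchy–Schwarz and (4.4) yield
$$I_x(r)\ge\frac{e^{-34}\varphi}{128}.$$
The sites $x$ considered make up one sixteenth of the ring. $\square$

**Lemma 4.2.** $\Sigma\le v^2/2+\lambda$.

*Proof.* By Remark 2.1, $2m\Sigma=\sum_zQ_z$. Move 4 has symmetric rates and contributes nothing. Move 3 contributes nothing because the mean number of raised flags is constant. The bias of the exchanges contributes $v\,\mathbb EN\log(1+v)\le v^2m$. What remains is the contribution $Q^*$ of the resampling at the source. We show that $Q^*\le2v$, which proves the lemma because $v/m=\lambda$.

Let $F_+$ and $F_-$ be the mean rates of forward and backward crossings of the source. Then $0\le F_+-F_-=v\,\mathbb EN/2m\le v/2$. Let $P_\pm$ be the same rates weighted by the value of $uu'$ just before the crossing. We have $\log(4w)=\alpha+\beta uu'$, with $\alpha=\frac12\log\frac34<0$ and $\beta=\frac12\log3<1$. Therefore
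$$Q^*=F_+\big(\alpha+\tfrac\beta2\big)-\alpha F_--\beta P_-\le\beta\big(\tfrac12F_+-P_-\big). \tag{4.5}$$
Stationarity of the sum of $uu'$ over all pairs, together with (4.2), gives
$$\tfrac12F_+-P_--P_+=\varepsilon\,\mathbb E\sum_{\text{pairs}}(f+f')uu'\le\varepsilon\varphi m=v, \tag{4.6}$$
where $f,f'$ are the flags of the partners.

Let $U$ be the mean rate of forward crossings by written pairs, and $D$ that of backward crossings by blank pairs. By (4.2), $P_+\le U/2$. The mean number of written pairs is constant, so $F_+-U=F_--D$. Hence $U\le v/2+D$.

To bound $D$, assign to a blank pair of rank $k$ the number
$$\eta=m-k-\frac{X-X_0}{2m},$$
and let $\Phi$ be the sum of $(\eta^+)^2$ over blank pairs. A jump changes $\eta$ by $-1/2m$ if it is forward and by $+1/2m$ if it is backward, unless the pair itself crosses the source. For a crossing pair, first make this same change and then correct it.

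These changes have nonpositive drift and total rate at most $3m$. They therefore increase $\Phi$ at mean rate at most $m\cdot3m/(2m)^2=3/4$.

Now consider the corrections. A forward crossing can only remove a nonnegative term. After a backward crossing the pair has rank $m$, so $\eta\le0$. If that pair was already blank, its uncorrected value was $m-(X-X_0)/2m\ge m/2$, and the correction lowers $\Phi$ by at least $m^2/4$.

Stationarity of $\Phi$ thus gives $Dm^2/4\le3/4$, so $D\le3/m^2\le v$. By (4.5) and (4.6), $Q^*\le v+U/2\le2v$. $\square$

*Proof of Theorem B.* Take $\varphi=\iota/c_0$. If $c_*$ is small enough, then $\varphi\le1/2$ and the right side of (4.1) is at most $1$. Lemma 4.1 gives $I(r)\ge\iota$. Lemma 4.2 and (4.1) give
$$\Sigma\le(8\lambda r)^2+(136^2+1)\lambda,\qquad\lambda=\varepsilon\iota/c_0 .\qquad\square$$

## 5. Proof of Theorem C

We use the following standard facts about von Neumann entropy, all of which follow from strong subadditivity [9]. Conditional entropy is concave in the state, and does not decrease when a channel is applied to the conditioning system. Also $|H(X\mid Y)|\le\log\dim X$, and relative entropy does not increase under a partial trace.

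Write $\rho_\Lambda$ for the marginals of the steady state. If $X$ has dimension $N$, averaging over the $N^2$ Weyl unitaries $U$ on $X$ gives
$$N^{-2}\sum_UU\rho_{X\cup Y}U^*=N^{-1}\,\mathbb 1_X\otimes\rho_Y. \tag{5.1}$$

**Lemma 5.1.** *Every $\rho_\Lambda$ is positive definite.*

*Proof.* Let $\psi\in\ker\rho_\Lambda$. For each generator $\mathcal G=\mathcal N_z$ or $\mathcal L_z-\varepsilon\mathcal N_z$, the function $t\mapsto\langle\psi,(e^{t\mathcal G}\rho)_\Lambda\psi\rangle$ is nonnegative and vanishes at $0$. Its derivative at $0$ is therefore nonnegative, and by (1.1) all these derivatives vanish.

Taking $\mathcal G=\mathcal N_z$ with $z\in\Lambda$ and using (5.1), we find that $\ker\rho_\Lambda$ is invariant under the Weyl unitaries at $z$. As $z$ varies, these generate all operators on $\Lambda$. The kernel is not the whole space, so it is trivial. $\square$

It follows that the entropy derivatives exist and equal $-\operatorname{tr}[(\mathcal G\rho)_\Lambda\log\rho_\Lambda]$. Define $h_z(\Lambda)$ in this way. Equation (2.2) and Lemma 2.1 then hold with the same proofs.

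It remains to replace Lemma 2.2. For Hamiltonian generators the following is a weak form of the small incremental entangling bound [13]. The second-moment estimate in its proof is of the kind used in [4].

**Lemma 5.2.** *Let $N_0=|S|^{(2R+1)^d}$. If $X\subset W_z$ and $Y$ is a finite set disjoint from $X$, then*
$$h_z(X\cup Y)-h_z(Y)\ge-A\big(\log N_0+2\sqrt{2N_0}\big).$$

*Proof.* Let $N=\dim X\le N_0$ and $\rho=\rho_{Y\cup W_z}$. Put $K=\log\rho_Y-\log\rho_{X\cup Y}$, extended by identities. The quantity to be bounded is $\operatorname{tr}[(\mathcal L_z\rho)K]$. Write
$$\mathcal L_z\rho=\omega+G\rho+\rho G^*,\qquad\omega=\sum_kV_{z,k}\rho V_{z,k}^*\ge0,$$
where $\operatorname{tr}\omega\le A$ and $\|G\|\le A$.

If $\omega\neq0$, let $\hat\omega=\omega/\operatorname{tr}\omega$. With $D(\cdot\|\cdot)$ denoting relative entropy,
$$\operatorname{tr}(\hat\omega K)=H(X\mid Y)_{\hat\omega}+D(\hat\omega_{X\cup Y}\|\rho_{X\cup Y})-D(\hat\omega_Y\|\rho_Y)\ge-\log N .$$
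Thus $\operatorname{tr}(\omega K)\ge-A\log N$.

By Cauchy–Schwarz, each of the other two terms has modulus at most $A(\operatorname{tr}\rho K^2)^{1/2}$. Let $(p_i,e_i)$ and $(q_j,g_j)$ be the eigenvalues and orthonormal eigenvectors of $\rho_{X\cup Y}$ and of $\gamma=\mathbb 1_X\otimes\rho_Y$. Since $\log^2t\le t+1/t$,
$$\operatorname{tr}\rho K^2=\sum_{i,j}p_i|\langle g_j,e_i\rangle|^2\log^2\frac{p_i}{q_j}\le\operatorname{tr}\gamma+\operatorname{tr}\big(\rho_{X\cup Y}^2\gamma^{-1}\big).$$
The first trace equals $N$. By (5.1), $\rho_{X\cup Y}\le N\gamma$, so $\rho_{X\cup Y}^{1/2}\gamma^{-1}\rho_{X\cup Y}^{1/2}\le N$. Hence the second trace is at most $N$. $\square$

*Proof of Theorem C.* Theorem 2.1 used only (2.2), Lemma 2.1 and Lemma 2.2. It therefore holds with $j_z=A(\log N_0+2\sqrt{2N_0})$. Applying it to a cube, as in Section 3, gives
$$\varepsilon I(r)\le\frac{8d\,3^{d-1}R\,A\big(\log N_0+2\sqrt{2N_0}\big)}{r}.\qquad\square$$
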